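\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\tri}{{\bigtriangleup}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Uniformly perfect analytic attractor sets via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Stankewitz's theorem that an infinite attractor
set of an analytic iterated function system is uniformly perfect when the
derivatives of the generators are uniformly bounded away from zero on it.
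The proof follows one pair of nearby points under the maps of the system.
It needs no inverse branches, univalence, Koebe theorems or hyperbolic
metric, and it bounds the constant of uniform perfectness.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $U\subset\C$ be open and connected, let $K\subset U$ be compact, and let
$\{g_i:i\in I\}$ be a non-empty family, finite or infinite, of non-constant
analytic maps from $U$ into $K$. The semigroup $G=\langle g_i:i\in I\rangle$
of their finite compositions is an \emph{analytic iterated function system}
(IFS) on $(U,K)$. It is \emph{conformal} if every $g_i$ is one-to-one. Write
$A'$ for the set of points fixed by some element of $G$. The \emph{attractor
set} is the compact set $A=\overline{A'}\subset K$. The definition
in~\cite{S2} also asks that the generators contract a metric on $K$
uniformly. We do not need to assume this.

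Stankewitz proved uniform perfectness (Definition~\ref{up}) for certain
attractor sets of M\"obius maps in~\cite{S1}. He then obtained the following
result \cite[Theorem~1.1]{S2}, which we reprove here.

\begin{theorem}[Stankewitz]\label{main}
Let $G=\langle g_i:i\in I\rangle$ be an analytic IFS on $(U,K)$ with $A$
infinite. Suppose that there are constants $0<\delta<\diam A$ and $C>0$ such
that, for all $a\in A$ and $i\in I$, with $a'=g_i(a)$,
\begin{enumerate}
\item[(I)] $g_i$ is one-to-one on $\tri(a,\delta)$;
\item[(II)] $g_i^{-1}$ has a branch $h_i$ on $\tri(a',\delta)$ with
$h_i(a')=a$;
\item[(III)] $|h_i(z)-h_i(a')|\le C|z-a'|$ whenever $|z-a'|\le\delta/10$.
\end{enumerate}
Then $A$ is uniformly perfect.
\end{theorem}

Here $\tri(a,r)$ is the open disk with center $a$ and radius $r$, and all
distances and diameters are Euclidean. We use (I)--(III) only to get
$|g_i'|\ge1/C$ on $A$, and we use the infinitude of $A$ only to find two
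points close together. What we actually prove is the following.

\begin{theorem}\label{pair}
Given $U$, $K$ and $\eta>0$, there are $\epsilon>0$ and $B>0$ with this
property. If $G=\langle g_i:i\in I\rangle$ is an analytic IFS on $(U,K)$ with
\begin{equation}\label{eta}
|g_i'(a)|\ge\eta\qquad\text{for all }a\in A\text{ and }i\in I,
\end{equation}
and if $p,q\in A$ satisfy $0<|p-q|\le\epsilon$, then $A$ is uniformly perfect
with constant $B/|p-q|$.
\end{theorem}

The three corollaries in~\cite{S2} follow as well.

\begin{corollary}\label{cor}
The attractor set of an analytic IFS is uniformly perfect in each of these
cases:
\begin{enumerate}
\item[(a)] \eqref{eta} holds for some $\eta>0$, and $A$ is infinite;
\item[(b)] \eqref{eta} holds for some $\eta>0$, $G$ is conformal, and $A$ has
at least two points;
\item[(c)] $I$ is finite, $G$ is conformal, and $A$ has at least two points.
\end{enumerate}
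\end{corollary}

The notion of uniform perfectness is due to Beardon and
Pommerenke~\cite{BP}; see also~\cite{P}. The proof of Theorem~\ref{main}
in~\cite{S2} is by contradiction. It shows that $A$ is perfect and that all
maps in $G$ are univalent on disks of a fixed radius about points of $A$. It
then pulls separating annuli back along chains of inverse branches, using the
Koebe one-quarter and distortion theorems to control their shape. We know of
no other proof in this generality. The papers~\cite{FS,CFSS} quote the result
and prove a non-autonomous analogue for M\"obius maps. For finitely many
one-to-one generators there are theorems of Xie, Yin and Sun~\cite{XYS}
(affine maps), of Ruan, Sun and Yin~\cite{RSY} (bi-Lipschitz $C^{1,\alpha}$
maps), and of Angelevska, K\"aenm\"aki and Troscheit \cite[Lemma~7.2]{AKT}
(conformal maps on a convex domain).

Our outline is the usual one for self-conformal sets: surround a point by
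nested images of $A$ whose successive diameters are comparable, and stop at
the required scale. The closest version we know is in \cite[Section~6]{AKT}.
(We have not compared our argument with the proofs in~\cite{XYS,RSY}, which
may share this outline.) The product estimate in Lemma~\ref{key} is the
classical bounded distortion argument, as in \cite[Lemma~2.2]{MU}.
In~\cite{AKT} distortion is estimated for derivatives and then converted into
two-sided bounds on distances, by means of convexity and inverse maps. Such
two-sided bounds can fail here, because the generators may identify points of
$A$ (Example~\ref{fold}). The simplification is to estimate divided
differences instead, and in one direction only: an arbitrary pair of points is
compared with one fixed pair that no map in $G$ identifies. No conversion is
then needed.

Section~2 has the definitions and three basic facts. Section~3 proves the
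theorems and the corollary. Section~4, on which the proofs do not depend, has
two examples.

\section{Definitions and basic facts}

Put $D=\diam K$. Let $G_n$ be the set of compositions of $n$ generators, with
$G_0=\{\id\}$.

\begin{definition}[\cite{P}]\label{up}
Write $\Ann(w;r,R)=\{z:r<|z-w|<R\}$. A compact set $F\subset\C$ with at least
two points is \emph{uniformly perfect} if, for some constant $M$, it meets
every annulus $\Ann(w;r,R)$ with $w\in F$, $0<r<R<\diam F$ and $R/r>M$.
\end{definition}

The first lemma is a Euclidean substitute for \cite[Lemma~2.1]{S2}. The second
is \cite[Lemma~2.2]{S2}, with a direct proof.

\begin{lemma}\label{shrink}
There is $\theta\in(0,1)$, depending only on $U$ and $K$, such that
$\diam f(K)\le\theta^nD$ for all $f\in G_n$.
\end{lemma}

\begin{proof}
Some $\theta\in(0,1)$ satisfies $\diam\phi(K)\le\theta\diam\phi(U)$ for all
bounded analytic $\phi$ on $U$. Otherwise there are analytic $\phi_j$, all
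vanishing at one point of $K$, with $\diam\phi_j(U)=1$ and
$\diam\phi_j(K)\to1$. Montel's theorem gives a limit $\phi$ with
$\diam\phi(U)\le1=\diam\phi(K)$. Then $\phi(U)$ is open and contains two
points at distance $1$, so its diameter exceeds $1$, a contradiction.

If $f=h\circ g_i$ with $h\in G_{n-1}$, then $f(U)\subset h(K)$, so
$\diam f(K)\le\theta\diam h(K)$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{inv}
If $f\in G$, then $f(A)\subset A$.
\end{lemma}

\begin{proof}
Every $h\in G$ has a fixed point, since the nested compact sets $h^n(K)$
shrink to a point. Let $a\in A'$, say $h(a)=a$. The set $f(h^n(K))$ contains
both $f(a)$ and a fixed point of $f\circ h^n$, and its diameter tends to $0$.
So $f(A')\subset A$, and $f(A)\subset A$ by continuity.
\end{proof}

\begin{definition}
The \emph{divided difference} of an analytic map $f$ is
$f[z,w]=(f(z)-f(w))/(z-w)$ for $z\ne w$, and $f[z,z]=f'(z)$.
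\end{definition}

Divided differences obey the chain rule
$(f\circ g)[z,w]=f[g(z),g(w)]\,g[z,w]$.

\begin{lemma}\label{cauchy}
There is $L\ge1$, depending only on $U$ and $K$, such that for all $f\in G$
and $z,w,z',w'\in K$,
\[
|f[z,w]|\le L\qquad\text{and}\qquad
|f[z,w]-f[z',w']|\le L\diam\{z,w,z',w'\}.
\]
\end{lemma}

\begin{proof}
Fix a cycle $\Gamma$ in $U\setminus K$ for which Cauchy's integral formula
holds near $K$ for every function analytic on $U$ (apply
\cite[Theorem~13.5]{R} to a compact neighborhood of $K$ in $U$). Then
\[
f[z,w]=\frac1{2\pi i}\int_\Gamma\frac{f(\zeta)\,d\zeta}{(\zeta-z)(\zeta-w)}.
\]
Here $|f(\zeta)|\le\max_{u\in K}|u|$. With $d=\dist(\Gamma,K)>0$, the kernel
$1/((\zeta-z)(\zeta-w))$ has modulus at most $d^{-2}$, and it changes by at
most $d^{-3}(|z-z'|+|w-w'|)$ when $(z,w)$ is replaced by $(z',w')$. Both
bounds follow.
\end{proof}

\section{Proof of the Theorems and Corollary}

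Set
\[
\epsilon=\frac{\eta}{2L^2},\qquad
P=\prod_{k=0}^\infty\Bigl(1+\frac{2LD}{\eta}\,\theta^k\Bigr)<\infty,\qquad
B=\frac{4PD}{\eta}.
\]

\begin{lemma}\label{key}
Assume \eqref{eta}, let $p,q\in A$ satisfy $0<|p-q|\le\epsilon$, and put
$c=\eta|p-q|/(2PD)$. Then for all $f\in G\cup\{\id\}$ and $i\in I$,
\[
\diam f(g_i(A))\ge c\,\diam f(A).
\]
\end{lemma}

\begin{proof}
Let $h\in G\cup\{\id\}$. By Lemmas~\ref{inv} and~\ref{cauchy}, the points
$h(p)$ and $h(q)$ lie in $A$ and are at most $L\epsilon$ apart. Comparing the
pair $(h(p),h(q))$ with $(h(p),h(p))$ in Lemma~\ref{cauchy}, we get
\begin{equation}\label{lower}
|g_j[h(p),h(q)]|\ge|g_j'(h(p))|-L^2\epsilon\ge\eta/2
\qquad\text{for all }j\in I.
\end{equation}

Write $f=f_n\circ\dots\circ f_1$, where $n\ge0$ and each $f_k$ is a generator.
Take any $x_0,y_0\in A$, put $p_0=g_i(p)$ and $q_0=g_i(q)$, and let
$x_k,y_k,p_k,q_k$ be the images of these four points under
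$f_k\circ\dots\circ f_1$. By Lemma~\ref{shrink} the four images lie within
$\theta^kD$ of one another. So for $0\le k<n$, Lemma~\ref{cauchy} and
\eqref{lower} give
\[
|f_{k+1}[x_k,y_k]|\le|f_{k+1}[p_k,q_k]|+LD\theta^k
\le\Bigl(1+\frac{2LD}{\eta}\,\theta^k\Bigr)|f_{k+1}[p_k,q_k]|.
\]
Multiplying over $k$ and using the chain rule, we obtain
$|f[x_0,y_0]|\le P\,|f[p_0,q_0]|$. As $x_0,y_0\in A$ were arbitrary,
\[
\diam f(A)\le PD\,|f[p_0,q_0]|.
\]
On the other hand, \eqref{lower} with $h=\id$ gives
$|p_0-q_0|\ge\eta|p-q|/2$, so
\[
\diam f(g_i(A))\ge|f(p_0)-f(q_0)|\ge\frac{\eta|p-q|}{2}\,|f[p_0,q_0]|.
\]
The last two displays prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
Let $c$ be as in Lemma~\ref{key}, so that $B/|p-q|=2/c$. Let $a\in A'$ and
$0<\rho<\diam A$. We claim that some $b\in A$ satisfies
\begin{equation}\label{scale}
c\rho/2\le|b-a|\le\rho.
\end{equation}
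Say $a$ is fixed by $g_{i_1}\circ\dots\circ g_{i_k}$. Extend $i_1,\dots,i_k$
periodically, and put $E_0=A$ and
$E_m=(g_{i_1}\circ\dots\circ g_{i_m})(A)$. These sets decrease, by
Lemma~\ref{inv}. They all contain $a$, because $E_k,E_{2k},\dots$ do. Their
diameters tend to $0$, so there is a least $m$ with $\diam E_m\le\rho$, and
$m\ge1$. Lemma~\ref{key} gives
\[
\rho\ge\diam E_m\ge c\,\diam E_{m-1}>c\rho.
\]
Hence a point $b\in E_m$ farthest from $a$ satisfies \eqref{scale}.

Now let $w\in A$ and $0<r<R<\diam A$ with $R/r>2/c$. Choose $\rho$ with
$2r/c<\rho<R$. If $a\in A'$ is close enough to $w$, then the point $b$ in
\eqref{scale} lies in $\Ann(w;r,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Letting $z\to a'$ in (III) gives $|h_i'(a')|\le C$. Since
$g_i'(a)h_i'(a')=1$, condition \eqref{eta} holds with $\eta=1/C$. The infinite
compact set $A$ contains distinct points arbitrarily close together, so
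Theorem~\ref{pair} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Case (a) was just proved. In case (b), take distinct $x,y\in A$ and a
generator $g$. The points $g^n(x),g^n(y)\in A$ are distinct and their distance
tends to $0$, so Theorem~\ref{pair} applies. In case (c) the finitely many
derivatives $g_i'$ have no zeros on the compact set $A$, so we are in
case~(b).
\end{proof}

\section{Examples}

\begin{example}\label{sharp}
The order $1/|p-q|$ of the constant in Theorem~\ref{pair} cannot be improved.
We use quadratic maps of the kind considered in \cite[Example~4.2]{S2}. Let
$a=1/8$ and $0\le t\le1/64$, and let $G$ be generated by
\[
g_1(z)=z^2-a^2+a,\qquad g_2(z)=z^2-a^2-a+t.
\]
Both maps send $U=\tri(0,1/4)$ into $K=\{z:3/64\le|z|\le13/64\}$, so
\eqref{eta} holds with $\eta=3/32$ for every $t$. Let $X\subset K$ be the
union of the closed disks of radius $2t$ about $a$ and $-a$. On $X$ we have
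$|z^2-a^2|\le2t(1/4+2t)\le t$. Thus both maps send $X$ into itself, and
$A\subset X$ by Lemma~\ref{shrink}. Also, $A$ contains the points
\[
p=a,\qquad g_2(a)=-a+t,\qquad q=g_1(g_2(a))=a-t(1/4-t).
\]
For $t=0$ we get $A=\{a,-a\}$, so two distant points do not suffice in
Theorem~\ref{pair}. For small $t>0$ the theorem shows that $A$ is uniformly
perfect with a constant of order $1/t$. Since $A$ misses $\Ann(a;2t,1/4-2t)$
and $\diam A\ge1/4-t$, no constant less than $1/(8t)-1$ will do.
\end{example}

\begin{example}\label{fold}
Fix a small $t>0$ in Example~\ref{sharp} and adjoin the generator $-g_1$. The
new attractor set still contains $p$ and $q$, and \eqref{eta} still holds, so
it is uniformly perfect. It also contains both $a$ and $-g_1(a)=-a$, and every
map in $G$ identifies these two points. Hence no $f\in G$ is bi-Lipschitz on
$A$, and the inequality $|f[x_0,y_0]|\le P\,|f[p_0,q_0]|$ in the proof of
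Lemma~\ref{key} cannot be reversed with any constant.
\end{example}

\end{document}
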